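\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Taming Hypersurfaces by Hyperplane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when flat hyperplane sections force a sphere to be flat. A linear functional slices a topological $n$-sphere $\Sigma\subset\RR^{n+1}$ if its two extreme level sets on $\Sigma$ are points and the intermediate ones are flat $(n-1)$-spheres in their hyperplanes. Eaton and Hosay proved in 1969 that a $2$-sphere sliced by one functional is flat. We show that for every $n\geq 3$ a set of slicing functionals forces flatness if and only if it spans the dual of $\RR^{n+1}$. In particular, the Eaton--Hosay theorem fails in all higher dimensions. The positive half of our result is local and holds for arbitrary hypersurfaces. We also prove Daverman's slicing theorem for all $n\geq 3$, including the case $n=4$ that it omitted.
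\end{abstract}

\section{Introduction}

One of the oldest ways to understand an embedded sphere is to sweep a hyperplane across it. Alexander \cite{Alexander} proved the Schoenflies theorem for polyhedral $2$-spheres in this way. For topological spheres the method is more delicate. Such a sphere can be wild, and its sections need not vary continuously with the hyperplane in any strong sense.

Bing asked whether a $2$-sphere in $\RR^3$ is flat when each horizontal section is a point or a simple closed curve. Eaton \cite{Eaton} and Hosay \cite{Hosay} showed that it is, and Cannon \cite{Cannon} weakened the hypothesis considerably. Bryant \cite{Bryant} proved a slicing theorem in codimension at least three. For $n$-spheres in $\RR^{n+1}$ the main result is due to Daverman \cite{DavermanSlicing}. He showed that the complement is uniformly locally simply connected, and this is now known to imply flatness. His theorem has two restrictions that are absent from Bing's question. Each section has to be bicollared in the sphere as well as in its hyperplane, and $n=4$ is excluded. We know of no later work that removes either restriction. The survey \cite{DavermanSurvey} describes the surrounding theory.

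Our aim is to settle the slicing problem in all dimensions. For every $n\geq3$ we prove the following:
\begin{itemize}
\item an $n$-sphere in $\RR^{n+1}$ with flat sections in $n+1$ linearly independent directions is flat;
\item there is a wild $n$-sphere in $\RR^{n+1}$ for which \emph{every} hyperplane parallel to a fixed line gives a flat sphere, a point, or the empty set;
\item one direction suffices if the sections are also locally flat in the sphere.
\end{itemize}
Thus Daverman's additional hypothesis cannot be dropped, while his restriction on the dimension can.

By Alexander duality, the local homology of the complement is the same for wild and flat hypersurfaces. We therefore work with covering spaces of the complement, and record the points near which a covering space is nontrivial. The central step compares its trivializations on different level sets, and replaces it with a covering space whose bad points lie in one level. Repeating this in $n+1$ directions leaves a single bad point, which is impossible for $n\geq3$. Fewer directions leave room for a line of bad points, and our example is wild inside such a line. Its construction uses Brown's suspension method \cite{BrownWild} for $n\geq4$, and the chains of eyebolts of Bing \cite{BingRug}, Alford \cite{Alford} and Gillman \cite{Gillman} for $n=3$.

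As an application we obtain a criterion with no flatness assumption at all. A hypersurface is locally flat as soon as its sections by affine coordinate subspaces are topological manifolds of the expected dimension.

\section{Background}

Manifolds are topological and have no boundary unless we say otherwise. A \emph{hypersurface} is a closed subset $\Sigma$ of an open set $\Omega\subset\RR^{n+1}$ that is an $n$-manifold. We assume $n\geq2$.

\subsection{Flatness}

A sphere of codimension one is \emph{flat} if a homeomorphism of the ambient space carries it to a round sphere, and \emph{wild} otherwise. A hypersurface $\Sigma$ is \emph{locally flat} at $x$ if $(N,N\cap\Sigma)\cong(\RR^{n+1},\RR^n)$ for some neighborhood $N$ of $x$. It is \emph{$1$-LCC} if each neighborhood $N$ of each $x\in\Sigma$ contains a neighborhood $N'$ of $x$ such that loops in $N'\setminus\Sigma$ contract in $N\setminus\Sigma$. A compact set in $S^m$ is \emph{cellular} if each of its neighborhoods contains an $m$-ball that has the set in its interior.

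We use the following known results.

\begin{Theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] A $1$-LCC hypersurface is locally flat. See \cite{BingULC} for $n=2$, \cite[Section 9.3]{FQ} for $n=3$, and \cite{Cernavskii,DavermanNice} for $n\geq4$.
\item[(b)] A locally flat sphere of codimension one is flat \cite{BrownSchoenflies,BrownFlat}. If the sphere has dimension at least three, local flatness away from one point is enough \cite{Cantrell}.
\item[(c)] If $A\subset S^m$ is cellular, then $S^m/A\cong S^m$ \cite{BrownSchoenflies}.
\item[(d)] If $A\subset S^m$ is an arc, then the suspension of $S^m/A$ is homeomorphic to $S^{m+1}$ \cite{AC,BrownWild}. For every $m\geq3$ there is an arc in $S^m$ whose complement is not simply connected \cite{FoxArtin,BrownWild}.
\end{enumerate}
\end{Theorem}

\subsection{The two sides of a hypersurface}

Local flatness is a local property, so we may assume that $\Omega$ is an open round ball. For open sets $N\subset\Omega$, Alexander duality gives natural isomorphisms
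$$
H_k(N,N\setminus\Sigma)\cong H_c^{n+1-k}(N\cap\Sigma).
$$
In particular $\widetilde H_0(\Omega\setminus\Sigma;\ZZ/2)$ has one summand $\ZZ/2$ for each component of $\Sigma$. Adding up these summands divides $\Omega\setminus\Sigma$ into two open sets $W$ and $V$, the \emph{sides} of $\Sigma$.

We call a connected open set $N\subset\Omega$ \emph{basic} if $N\cap\Sigma\cong\RR^n$. Every point of $\Sigma$ has arbitrarily small basic neighborhoods. If $N$ is basic and $B\subset N$ is a round ball, then:
\begin{itemize}
\item[(S1)] $N\cap W$ is nonempty and connected;
\item[(S2)] every loop in $B\cap W$ is null-homologous in $N\cap W$;
\item[(S3)] every loop in $B\cap W$ contracts in $N\cap(W\cup\Sigma)$.
\end{itemize}
The first statement follows from duality with $k=1$ and coefficients $\ZZ/2$. The second follows from duality with $k=2$ and coefficients $\ZZ$, since $H_c^{n-1}(\RR^n)=0$. For the third, Tietze's theorem gives a retraction $N\to N\cap\Sigma$. Using it on $N\cap V$ and the identity elsewhere retracts $N$ onto $N\cap(W\cup\Sigma)$.

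\subsection{Covers and their singular points}

By a \emph{cover} we mean a principal bundle with a discrete group $G$. A cover of a locally path connected space is trivial if and only if every loop has trivial monodromy. Covers of two closed sets can be glued along an isomorphism over the intersection.

\begin{Definition}
A \emph{local cover} is a cover $\LL$ of $W\cap U$, where $U\subset\Omega$ is open. A point of $\Sigma\cap U$ is \emph{regular} if it has a neighborhood $N$ such that $\LL$ is trivial over $W\cap N$, and \emph{singular} otherwise. The singular points form a closed subset $\Sing\LL$ of $U$.
\end{Definition}

By (S1), taking germs of sections extends $\LL$ to a cover $\overline\LL$ of $((W\cup\Sigma)\cap U)\setminus\Sing\LL$.

\begin{Lemma}\label{basic}
Let $\LL$ be a local cover of $W\cap U$.
\begin{enumerate}
\item[(a)] Suppose that $\Sing\LL=\emptyset$. If $B$ is a round ball in a basic set $N\subset U$, then $\LL$ is trivial over $W\cap B$.
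\item[(b)] Let $O\subset U\setminus\Sing\LL$ be open. If the components of $O\cap\Sigma$ are simply connected, then $\LL|_{W\cap O}$ extends to a cover of $O$.
\item[(c)] If $n\geq3$, then $\Sing\LL$ has no isolated points, and so each of its nonempty relatively open subsets is uncountable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows by applying (S3) to $\overline\LL$. In (b) the cover $\overline\LL$ is trivial over $O\cap\Sigma$, so we can glue it to the trivial cover of $O\cap(V\cup\Sigma)$. For (c), suppose that a basic set $N\subset U$ contains exactly one singular point $x$. Since $\RR^n\setminus\{0\}$ is simply connected, (b) extends $\LL$ over $N\setminus\{x\}$. The extension is trivial over a punctured ball about $x$, so $x$ is regular, a contradiction. The last assertion follows from Baire's theorem, as $\Sing\LL$ is locally compact.
\end{proof}

\begin{Remark}\label{reduce}
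Suppose that no local cover of either side has a singular point. Applying this to the universal covers of $N\cap W$ and $N\cap V$ for basic sets $N$ shows that $\Sigma$ is $1$-LCC. Hence $\Sigma$ is locally flat.
\end{Remark}

\section{Taming Hypersurfaces by Hyperplane Sections}

Let $p$ be a nonzero linear functional on $\RR^{n+1}$, and let $\Sigma$ be an $n$-sphere with $p(\Sigma)=[a,b]$. We say that $p$ \emph{slices} $\Sigma$ if $\Sigma\cap p^{-1}(t)$ is a point for $t=a,b$ and a flat $(n-1)$-sphere in $p^{-1}(t)$ for $a<t<b$. The classical result is as follows.

\begin{Theorem}[Eaton \cite{Eaton}, Hosay \cite{Hosay}]
A $2$-sphere in $\RR^3$ that is sliced by some functional is flat.
\end{Theorem}

Our main theorem gives its counterpart in all higher dimensions.

\begin{Theorem}\label{main}
Let $n\geq3$, and let $\mathcal P$ be a set of nonzero linear functionals on $\RR^{n+1}$. The following are equivalent:
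\begin{itemize}
\item every $n$-sphere in $\RR^{n+1}$ that is sliced by all $p\in\mathcal P$ is flat;
\item $\mathcal P$ spans the dual of $\RR^{n+1}$.
\end{itemize}
\end{Theorem}

One implication comes from a local statement. Let $\Sigma$ be a hypersurface, let $x\in\Sigma$, and let $\Pi$ be the level hyperplane of $p$ through $x$. We call $x$ \emph{$p$-flat} if $(M,M\cap\Sigma)\cong(\RR^n,\RR^{n-1})$ for some neighborhood $M$ of $x$ in $\Pi$. We call it \emph{doubly $p$-flat} if, in addition, $(M',M'\cap\Pi)\cong(\RR^n,\RR^{n-1})$ for some neighborhood $M'$ of $x$ in $\Sigma$.

\begin{Theorem}\label{local}
A hypersurface $\Sigma$ is locally flat in each of the following cases.
\begin{enumerate}
\item[(a)] We have $n\geq3$, and there are linearly independent functionals $p_0,\dots,p_n$ such that all but countably many points of $\Sigma$ are $p_i$-flat for every $i$.
\item[(b)] For some $p$, every point of $\Sigma$ is doubly $p$-flat. If $n\geq3$, countably many exceptions are allowed.
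\end{enumerate}
\end{Theorem}

\begin{Remark}
No uniformity in the level is assumed. Part (b) contains Daverman's theorem \cite{DavermanSlicing} for $n\geq3$ and extends it to $n=4$.
\end{Remark}

An \emph{affine coordinate subspace} is obtained by fixing the values of some of the coordinates.

\begin{Corollary}
Let $n\geq3$, and let $F$ be a finite subset of a hypersurface $\Sigma$. Suppose that, for $2\leq d\leq n$, each $d$-dimensional affine coordinate subspace meets $\Sigma\setminus F$ in a possibly empty $(d-1)$-manifold. Then $\Sigma$ is locally flat.
\end{Corollary}

\begin{proof}
These manifolds are locally flat in their subspaces, by induction on $d$. For $d=2$ this is the planar Schoenflies theorem. For $d=3$ it follows from Theorem \ref{local}(b), since a curve in a surface is locally flat. For $d\geq4$ it follows from Theorem \ref{local}(a). One more application of (a), with $F$ as the exceptional set, finishes the proof.
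\end{proof}

\subsection{Moving singular points into one level}

We prepare the proof of Theorem \ref{local} with two lemmas. Fix $p$ and a vector $v$ with $p(v)=1$. We call $v$ vertical and the levels of $p$ horizontal.

\begin{Lemma}\label{glue}
Let $\LL$ be a local cover of $W\cap U$, let $x\in\Sigma\cap U$ be $p$-flat, and put $t=p(x)$. Suppose that $x$ has an open neighborhood $N\subset U$ such that $\LL$ is trivial over $W\cap N\cap\{p>t\}$ and over $W\cap N\cap\{p<t\}$. Then $x$ is regular.
\end{Lemma}

\begin{proof}
A loop in $W\cap N\cap\{p\geq t\}$ can be translated slightly upwards in the open set $W\cap N$. Hence $\LL$ has a section $\sigma^+$ over $W\cap N\cap\{p\geq t\}$. Similarly it has a section $\sigma^-$ over $W\cap N\cap\{p\leq t\}$. On the level $t$ we have $\sigma^+=\sigma^-c$ for a locally constant function $c$ with values in $G$.

Choose the chart $M$ in the definition of $p$-flatness inside $N$. Then $W\cap M$ is a union of components of $M\setminus\Sigma$, and there are two of these. After shrinking $N$, the function $c$ therefore takes at most two values. After multiplying $\sigma^+$ by a constant, its values lie in a cyclic subgroup. The monodromy over $W\cap N$ is then abelian, and $x$ is regular by (S2).
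\end{proof}

\begin{Lemma}\label{level}
Let $E$ be the set of points of $\Sigma$ that are not $p$-flat. Assume that $E$ is empty, or that $n\geq3$ and $E$ is countable. If $\LL$ is a local cover with $\Sing\LL\neq\emptyset$, then there are a local cover $\LL'$ and a number $t$ such that
$$
\emptyset\neq\Sing\LL'\subset\Sing\LL\cap p^{-1}(t).
$$
\end{Lemma}

\begin{proof}
Let $\LL$ be defined over $W\cap U$, and write $Z=\Sing\LL$. We shrink $U$ twice, and $Z$ with it. By Lemma \ref{basic}(c), for any local cover $\MM$ of $W\cap U$ and any closed subset $Y$ of $U$,
\begin{equation}\label{remove}
\Sing\MM\subset Y\cup E\quad\Longrightarrow\quad\Sing\MM\subset Y.
\end{equation}

\emph{Step 1: the levels that meet $Z$.} For a round open ball $B\subset U$, let $T_B$ be the set of $t$ for which $\LL$ is trivial over $W\cap B\cap p^{-1}(t)$. This set is closed, because a loop with nontrivial monodromy can be translated to all nearby levels. Near a $p$-flat point, the level set of $W$ is a union of open half-spaces in a chart. Hence $Z\setminus E$ is covered by the sets
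$$
Z\cap B\cap p^{-1}(T_B),
$$
where $B$ has rational center and radius. Each of them is closed in $Z\cap B$. The set $Z\cap E$ is meager in $Z$ by Lemma \ref{basic}(c). By Baire's theorem, one of the displayed sets has nonempty interior in $Z$. We can therefore shrink $U$ to a bounded open set such that $Z$ is still nonempty and $p(Z)\subset T$, where
$$
W_t=W\cap U\cap p^{-1}(t),\qquad T=\{t\mid \LL\text{ is trivial over }W_t\}.
$$

\emph{Step 2: the remaining levels.} The set $T$ is closed and has bounded complement. Let $(a,b)$ be a component of $\RR\setminus T$. Keep $\LL$ over $\{a\leq p\leq b\}$, and glue trivial covers to it along $W_a$ and $W_b$. This gives a cover $\LL_{ab}$ of $W\cap U$.

Since $Z$ misses $\{a<p<b\}$, all singular points of $\LL_{ab}$ lie in the levels $a$ and $b$. By Lemma \ref{glue}, they also lie in $Z\cup E$. Thus \eqref{remove} gives
$$
\Sing\LL_{ab}\subset Z\cap p^{-1}(\{a,b\}).
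$$
If some $\LL_{ab}$ has a singular point, then its restriction to a small neighborhood of that point is the required $\LL'$.

Suppose instead that no $\LL_{ab}$ has a singular point. Fix $x\in Z$ and a round ball $B$ about $x$ inside a basic subset of $U$. By Lemma \ref{basic}(a), all the covers $\LL_{ab}$ are trivial over the same set $W\cap B$. After replacing $U$ by $B$, the cover $\LL$ has a section $\sigma_t$ over $W_t$ for \emph{every} $t$. We show that $x$ is then regular, which is a contradiction.

\emph{Step 3: comparing the levels.} Let $B'$ be a round ball about $x$ inside a basic subset of the new $U$. Take a loop in $W\cap B'$. After a homotopy it consists of finitely many horizontal paths and vertical segments. Let $\Lambda$ be its image. It suffices to prove that $\LL|_\Lambda$ is trivial, and we may assume that $\Lambda$ is not horizontal.

For each $t$ choose a compact set $K_t\subset W_t$ containing $\Lambda\cap W_t$, such that points of $\Lambda$ in the same component of $W_t$ are joined by a path in $K_t$. Choose $\epsilon_t>0$ with
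$$
K_t+[-\epsilon_t,\epsilon_t]\,v\subset W\cap U.
$$
For $|s-t|\leq\epsilon_t$ and $y\in K_t$, vertical transport carries $\sigma_t(y)$ to
$$
\sigma_s\bigl(y+(s-t)v\bigr)\,g_{t,s}(y),\qquad g_{t,s}(y)\in G.
$$
The function $g_{t,s}$ is locally constant on $K_t$. Its value at a point of $\Lambda\cap W_t$ thus depends only on the component of $W_t$ containing that point. We keep these values and extend them to a locally constant function on all of $W_t$, again denoted by $g_{t,s}$.

Next choose $t_0<\dots<t_m$, including the heights of all the endpoints of the vertical segments, such that $t_{i+1}-t_i\leq\epsilon_{t_i}+\epsilon_{t_{i+1}}$. This is possible. Between two consecutive prescribed heights, consider the supremum of the heights reached from the lower one in finitely many such steps. The supremum is itself reached, and so it equals the upper height. Pick $s_i\in[t_i,t_{i+1}]$ within $\epsilon_{t_i}$ of $t_i$ and within $\epsilon_{t_{i+1}}$ of $t_{i+1}$.

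Define a section $\tau_i$ of $\LL$ over $\Lambda\cap\{t_i\leq p\leq t_{i+1}\}$ by
$$
\tau_i=\sigma_{t_i}\,g_{t_i,s_i}^{-1}\ \text{ on the level }t_i,\qquad
\tau_i=\sigma_{t_{i+1}}\,g_{t_{i+1},s_i}^{-1}\ \text{ on the level }t_{i+1}.
$$
It extends over each vertical segment, because both end values are transports of $\sigma_{s_i}$. For $0<i<m$ we have $\tau_i=\tau_{i-1}c_i$ on $\Lambda\cap W_{t_i}$, where
$$
c_i=g_{t_i,s_{i-1}}\,g_{t_i,s_i}^{-1}
$$
is locally constant on the whole of $W_{t_i}$.

Cut $W\cap U$ along the levels $t_1,\dots,t_{m-1}$, and glue trivial covers of the pieces using the functions $c_i$. The result is a local cover $\MM$ with $\MM|_\Lambda\cong\LL|_\Lambda$. By Lemma \ref{glue} and \eqref{remove}, it has no singular points. By Lemma \ref{basic}(a), it is trivial over $W\cap B'$, and this set contains $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
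By Remark \ref{reduce} and the symmetry between the sides, it is enough to rule out a local cover of some $W\cap U$ with a singular point. Suppose that one exists.

In case (a), apply Lemma \ref{level} successively to $p_0,\dots,p_n$. We obtain a local cover whose singular set is nonempty and lies in one level of each $p_i$. This set is a single point, contrary to Lemma \ref{basic}(c).

In case (b), Lemma \ref{level} gives a local cover $\LL$ of some $W\cap U$ with $\emptyset\neq\Sing\LL\subset p^{-1}(t)$. Some singular point $x$ is doubly $p$-flat; if there are exceptional points, this follows from Lemma \ref{basic}(c). Choose an open set $N\subset U$ containing $x$ such that $N\cap\Sigma$ is a chart $M'$ as in the definition. Then $M'\cap\{p>t\}$ is a union of open half-spaces of $M'$. By Lemma \ref{basic}(b), the cover extends over $N\cap\{p>t\}$. It is therefore trivial over $W\cap B\cap\{p>t\}$ for a round ball $B\subset N$ about $x$. The same holds below the level $t$. Lemma \ref{glue} now says that $x$ is regular, a contradiction.
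\end{proof}

\subsection{A wild sphere with flat sections}

From now on $n\geq3$. We start with a sphere that contains a vertical segment, and replace a thin ball next to this segment with a wild piece. The ball is so thin that each vertical hyperplane misses it near the segment, apart from the segment itself.

Write points of $\RR^n$ as $(y,u)$, with $y=(y_1,y')\in\RR\times\RR^{n-2}$. Put $\kappa(t)=(t^4,t^5,\dots,t^{n+1})$ and
$$
K_0=\{y\mid 0\leq y_1\leq1,\ |y'-\kappa(y_1)|\leq y_1^{2n}\},\qquad P=K_0\times[0,1],\qquad S=\partial P.
$$
A homeomorphism of $\RR^{n-1}$ carries $K_0$ to the cone $\{|y'|\leq y_1\leq1\}$. Hence $P$ and the closure of its complement in $\RR^n\cup\{\infty\}$ are balls. The arc $\alpha=\{0\}\times[0,1]$ lies in $S$ as an edge lies in the boundary of a cube. Denote its endpoints by $o=(0,0)$ and $\omega=(0,1)$, and put $F=S\cap\{u\leq1/2\}$. Since PL arcs in a PL sphere are unknotted, we may identify $(S,\alpha)$ with any PL $(n-1)$-sphere and PL arc in it.

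\begin{Lemma}\label{cube}
There is a compact metric space $C\supset S$ with the following properties.
\begin{enumerate}
\item[(i)] Attaching an $n$-ball to $C$ along $S$ gives $S^n$.
\item[(ii)] The quotient $C/\alpha$ is an $n$-ball with boundary $S/\alpha$.
\item[(iii)] There are an open set $U\subset C$ containing $F$ and a point $x_*\in\alpha$ with $u(x_*)<1/2$, such that every neighborhood of $x_*$ contains an essential loop of $U\setminus\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof for $n\geq4$]
Let $A\subset S^{n-1}$ be an arc whose complement contains an essential smooth loop $\mu$. Put $X=S^{n-1}/A$, and let $a\in X$ be the image of $A$. By Theorem \ref{known}(d) we can regard $S^n$ as the suspension of $X$, with suspension coordinate in $[-\infty,\infty]$.

In the open manifold $X\setminus\{a\}$ take a smooth proper ray and a closed tubular neighborhood of it, both disjoint from $\mu$. Adding $a$ to this neighborhood gives an $(n-1)$-ball $\Delta\subset X$ with $a\in\partial\Delta$. Let $B\subset S^n$ be the cone formed by $\Delta\times[-\infty,0]$. Identify $\partial B$ with $S$ so that $\{a\}\times[-\infty,0]$ is $\alpha$ and the south pole is $o$. Then $C=S^n\setminus\Int B$ satisfies (i).

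The arc $\alpha$ is cellular. Indeed, given a neighborhood of $\alpha$, we can slide points down the suspension lines by a homeomorphism supported in it, so that $\alpha$ moves inside a small ball about the south pole. Thus $S^n/\alpha\cong S^n$. The sphere $S/\alpha$ is locally flat away from one point, so it is flat by Theorem \ref{known}(b). This proves (ii).

For (iii), let $U=C\setminus(\{a\}\times[0,\infty])$ and $x_*=o$. The set $U\setminus\alpha$ projects to $X\setminus\{a\}$. Hence the loops $\mu\times\{t\}$ are essential in it, and they converge to $o$ as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof for $n=3$]
We build chains of eyebolts as in \cite{BingRug,Alford}, and leave the end of each chain free as in \cite{Gillman}. To detect essential loops we carry along a cover with group
$$
G=\langle a,b,c\mid bab^{-1}=a^2,\ cac^{-1}=b\rangle,
$$
the group of Baumslag \cite{Baumslag}. It is obtained from $\langle a\rangle\cong\ZZ$ by two HNN extensions, so $a\neq1$.

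A \emph{configuration} consists of a PL ball in $S^3$, a finite graph attached to its boundary at finitely many \emph{feet}, and a $G$-cover of the complement of their union. A \emph{bridge} is an arc with both ends on the ball. An \emph{eyebolt} is a circle, its \emph{ring}, joined to the ball by an arc, its \emph{stem}. A bridge or ring is \emph{charged} if the monodromy of its meridian is conjugate to $a^{\pm1}$.

\emph{Step 1: the hooking move.} Let $\beta$ be a charged bridge. Let $\gamma$ be an arc on the boundary of the ball that starts at a foot of $\beta$ and misses all other feet. We make the following change in an arbitrarily small neighborhood of $\gamma$.

Omit a short initial piece of $\gamma$, and push the interior of the rest off the ball to get a new bridge $\beta'$. Let $H$ be a small half-ball resting on the ball around the omitted piece, and meeting $\beta$ and $\beta'$ in parallel segments. The dome of $H$, punctured by $\beta$ and $\beta'$, has a free fundamental group. We take as generators a meridian $\ell$ of $\beta'$ and the rim $r$, oriented and based so that $r\ell^{-1}$ is a meridian of $\beta$ with monodromy $a$. By cutting and regluing the cover along the disc between $\beta'$ and $\gamma$, we can give $\ell$ any monodromy without changing that of this meridian. We choose $a$, so that $r$ has monodromy $a^2$.

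Now shorten $\beta$ inside $H$ and let it end on a small ring around $\beta'$. The complement of the new graph in $H$ is homotopy equivalent to a punctured torus. Indeed, removing a thin tube about $\beta'$ leaves a solid torus, the ring is its core, and the stem is a radial segment. The fundamental group is free on $\ell$ and a meridian $m$ of the ring, and $r=m\ell m^{-1}$. We can therefore extend the cover from the dome by giving $m$ the monodromy $b$.

After this move, $\beta$ has become an eyebolt with a charged ring, and $\beta'$ is a charged bridge ending at the end of $\gamma$. The ring bounds a small flat disc whose interior meets the ball and the graph in a single point, on $\beta'$.

\emph{Step 2: the inductive data.} Let $B\subset\RR^3\subset S^3$ be a cube. Identify $\partial B$ with $S$ so that $\alpha$ is a straight segment inside a face. Let $O$ be an open round ball about $\omega$ whose closure misses $F$. Choose $\eta_1>0$ so that the radius of $O$ and the distance from $O$ to $F$ exceed $10\eta_1$, and so that $u<1/2$ on the part of $\alpha$ within $20\eta_1$ of $o$.

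We construct PL embeddings $e_k\colon B\to\RR^3$, positive numbers $\eta_{k+1}\leq\eta_k/2$, and a configuration on each ball $B_k=e_k(B)$. Its graph consists of disjoint bridges, each called either \emph{active} or \emph{spent}. We require:
\begin{enumerate}
\item[(1)] active bridges are charged, have diameter less than $\eta_k$, and have their feet on $e_k(\alpha)$, while spent bridges lie in $O$;
\item[(2)] for $k\geq2$, no map within $10\eta_k$ of $e_k$ identifies two points at distance at least $1/k$;
\item[(3)] $|e_{k+1}-e_k|<5\eta_k$ and $B_k\subset B_{k+1}$.
\end{enumerate}
One active bridge $\beta_k$ is distinguished, and we fix a meridian $\mu_k$ of it with diameter less than $\eta_k$. To begin, let $e_1$ be the inclusion, and let $\beta_1$ be a single small boundary-parallel bridge within $\eta_1$ of $o$, with monodromy $a$. Put $X_k=S^3\setminus\Int B_k$.

\emph{Step 3: chains and the balls enclosing them.} Suppose that stage $k$ is given. Let $Q_k$ be the box consisting of the points of $B$ within $\theta$ of $\alpha$ in a maximum norm adapted to $\alpha$, and let $N_k$ be the disc $Q_k\cap\partial B$. Take $\theta$ smaller than at the previous stage, with $100\theta<1/(k+1)$, and so small that points at distance at most $10\theta$ have $e_k$-images at distance less than $\eta_k$.

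From one foot of each active bridge, draw an arc in $e_k(\Int N_k)$ to a point of $O$. This is possible since $e_k(\omega)\in O$, and the arcs can be chosen to miss each other and the other feet. Divide each arc into pieces of diameter less than $\eta_k$, the last of which lies in $O$. Apply the hooking move along the successive pieces. Each active bridge turns into a chain of eyebolts $E_1,\dots,E_r$ of diameter less than $2\eta_k$, followed by a bridge in $O$ that we declare spent.

Ignoring the spent bridges, we span the rings by disjoint discs $\Delta_j$ whose interiors miss $B_k$ and all eyebolts. For $\Delta_r$ take the flat disc. Suppose that $\Delta_{j+1},\dots,\Delta_r$ have been chosen. The flat disc of $E_j$ meets the stem of $E_{j+1}$ once, and the part of $E_{j+1}\cup\Delta_{j+1}$ beyond that point is collapsible. Pushing the flat disc over a thin regular neighborhood of this part gives $\Delta_j$.

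The union of $e_k(N_k)$ with all the eyebolts and their discs is collapsible. A regular neighborhood $R_k$ of it in $X_k$ is therefore a ball meeting $\partial B_k$ in a disc. The frontier of $R_k$ in $X_k$ is a disc $D_k$.

This whole step takes place in an arbitrarily small neighborhood of the union of $e_k(N_k)$ and the active bridges. We choose that neighborhood within $4\eta_k$ of $e_k(\alpha)$ and disjoint from $\mu_k$. For $k\geq2$ we also choose it inside $R_{k-1}\setminus D_{k-1}$, which the next step makes possible.

\emph{Step 4: the next embedding.} At the foot of each eyebolt take a small half-ball in $Q_k$. Change $e_k$ there by drawing out a thin finger along the stem, inside $R_k\setminus D_k$. Let the finger fork, and let its two prongs follow the ring in opposite directions until their tips touch. Call the resulting map $\bar e$.

The tips come from finitely many points of $\Int N_k$. There is a PL homeomorphism $h$ of $B$, supported in $Q_k$ and moving points by at most $10\theta$, such that $h(\alpha)$ contains these points. To find $h^{-1}$, first give the points distinct projections to the interior of $\alpha$, and then move them perpendicularly onto $\alpha$.

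The map $\bar e h$ identifies only points at distance less than $1/(k+1)$. By compactness there is $\eta_{k+1}\leq\eta_k/2$ such that every map within $11\eta_{k+1}$ of $\bar e h$ has the same property. Retract the tips slightly to obtain an embedding $e_{k+1}$ within $\eta_{k+1}$ of $\bar e h$. We arrange that the arcs of the rings between the tips have diameter less than $\eta_{k+1}$, and take them as the new active bridges. The cover restricts to the complement of the new ball and bridges, and (1)--(3) hold. Moreover $e_{k+1}=e_k$ outside $Q_k$, and both $e_{k+1}(N_k)$ and the new active bridges lie in $R_k\setminus D_k$. Let $\beta_{k+1}$ be the new bridge on the first eyebolt made from $\beta_k$.

\emph{Step 5: the limit.} The maps $e_k$ converge to a map $e$ with $|e-e_k|\leq10\eta_k$. By (2), it is an embedding. Put $C=S^3\setminus e(\Int B)$, and identify $S$ with $e(\partial B)$. Property (i) holds.

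The closure $L_k$ of $S^3\setminus(B_k\cup R_k)$ is a PL ball by Alexander's theorem \cite{Alexander}. We have $R_{k+1}\subset R_k\setminus D_k$ and $\bigcap_kR_k=e(\alpha)$. After stage $k$ the ball grows only inside $R_k\setminus D_k$. It follows that
$$
C\setminus e(\alpha)=L_1\cup L_2\cup\cdots .
$$
The disc $D_k$ is properly embedded in $L_{k+1}$, cuts off $L_k$, and misses $D_{k+1}$. Hence the closure of $L_{k+1}\setminus L_k$ is a ball with the disjoint discs $D_k$ and $D_{k+1}$ in its boundary. Thus $C\setminus e(\alpha)$ is the product of a disc with $[0,\infty)$. Passing to the one-point compactification gives (ii).

Let $U=C\setminus\overline O$, which contains $e(F)$. Over each $\Int L_k\setminus\overline O$ the covers are eventually constant. They define a cover of the interior of the manifold with boundary $U\setminus e(\alpha)$. The loops $\mu_k$ converge to a point of $e(\alpha)$ within $10\eta_1$ of $o$. This point is $e(x_*)$ with $|x_*-o|\leq20\eta_1$, so $u(x_*)<1/2$. No change made after stage $k$ meets $\mu_k$, and so its monodromy remains conjugate to $a^{\pm1}$. This proves (iii).
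\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal P$ contains a basis $p_0,\dots,p_n$. If these functionals slice $\Sigma$, then all but finitely many points of $\Sigma$ are $p_i$-flat for every $i$. So $\Sigma$ is flat by Theorems \ref{local}(a) and \ref{known}(b).

Suppose now that $\mathcal P$ does not span. Choose linear coordinates $(x,s)\in\RR^n\times\RR$ such that every $p\in\mathcal P$ vanishes on the $s$-axis, and write $x=(y,z)\in\RR^{n-1}\times\RR$. We construct a wild sphere sliced by every nonzero functional of $x$.

\emph{The sphere.} Let $\bar u$ be the point of $[0,1]$ nearest to $u$. Define $q\colon\RR^n\to\RR^n$ by
$$
q(y,u)=\bigl(y,\ y_1|y|^2+\bar u\,|y|^{2n}+u-\bar u\bigr).
$$
This proper map collapses $\alpha$ to the origin and is a homeomorphism from $\RR^n\setminus\alpha$ to $\RR^n\setminus\{0\}$. Define $f_0\colon\RR^n\setminus\{0\}\to[0,1]$ by $f_0(q(y,u))=\bar u$. The set $K=q(P)\cong P/\alpha$ is a ball with boundary $q(S)$.

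Let $C$, $U$ and $x_*$ be given by Lemma \ref{cube}. By (ii) and coning, $q|_S$ extends to a map $\varphi\colon C\to K$ that induces a homeomorphism $C/\alpha\to K$. Since $F\subset U$, Tietze's theorem extends $u|_S$ to a function $g\colon C\to[0,1]$ with $g\geq1/2$ outside $U$. Define a continuous function $f\colon\RR^n\setminus\{0\}\to[0,1]$ by
$$
f=g\circ\varphi^{-1}\ \text{ on }K\setminus\{0\},\qquad f=f_0\ \text{ outside }K.
$$
Choose an open round ball $D_0\supset K$ and a larger closed ball $D$, both centered at the origin. Let $\rho\colon D\to[0,1]$ be continuous, equal to $1$ on $D_0$, and zero exactly on $\partial D$. Put $J=\{0\}\times[0,1]$ and
$$
\Sigma(f)=\{(x,\rho(x)f(x))\mid x\in D\setminus\{0\}\}\ \cup\ J\ \cup\ \{(x,-\rho(x))\mid x\in D\}.
$$

The set $\Sigma(f_0)$ is a copy of $\RR^n\cup\{\infty\}$. To see this, send $(y,u)\in q^{-1}(D)$ to $(x,\rho(x)\bar u)$, where $x=q(y,u)$. Send the remaining points to the lower graph, using $q$ followed by inversion in $\partial D$. We obtain $\Sigma=\Sigma(f)$ from $\Sigma(f_0)$ by replacing the image of $P$ with the image of the embedding $(\varphi,g)$ of $C$. By (i), $\Sigma$ is an $n$-sphere.

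\emph{The sections are flat.} Let $H\subset\RR^n$ be an affine hyperplane, and put $Y=\Sigma\cap(H\times\RR)$. If $H$ is tangent to $D$, then $Y$ is a point. Suppose that $H$ meets $\Int D$ and misses the origin. Then $Y$ consists of two continuous graphs over the ball $H\cap D$ that meet exactly over its boundary. A homeomorphism that is piecewise linear on each vertical line carries $Y$ to a round sphere.

Now let $0\in H$. The same description shows that $Y\setminus J$ is locally flat and homeomorphic to $\RR^{n-1}$. As $y_1=t$ tends to zero, the coordinates of the points of $K$ satisfy
$$
y_1=t,\qquad z\sim t^3,\qquad y_2\sim t^4,\quad\dots,\quad y_{n-1}\sim t^{n+1}
$$
uniformly. The exponents are distinct, so $H$ misses $K\setminus\{0\}$ near the origin. Thus $f=f_0$ on $H$ near the origin. Near $J$, the set $Y$ is therefore
\begin{equation}\label{stair}
\{s=0,\ \Phi\leq0\}\ \cup\ \{0\leq s\leq1,\ \Phi=0\}\ \cup\ \{s=1,\ \Phi\geq0\},
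\end{equation}
where $\Phi=z-y_1|y|^2-s|y|^{2n}$ on $H\times\RR$. If $H=\{z=0\}$, we replace $\Phi$ with $-y_1-s|y|^{2n-2}$, which has the same sign everywhere.

In both cases $\Phi$ is smooth and vanishes on the $s$-axis, and its differential there is a fixed nonzero functional on $H$. So $\Phi$, $s$ and $n-2$ linear functions on $H$ form coordinates on a neighborhood of $J$. In these coordinates \eqref{stair} is the product of a planar staircase with $\RR^{n-2}$. Hence $Y$ is a closed locally flat manifold, and $J$ is a straight segment in one of its charts. It follows that $Y\cong Y/J\cong S^{n-1}$. By Theorem \ref{known}(b), $Y$ is flat.

\emph{The sphere is wild.} Put
$$
M=\{x\in D_0\setminus\{0\}\mid f(x)<1/2\},\qquad V_0=\{(x,s)\mid x\in M,\ f(x)<s<1/2\}.
$$
The set $V_0$ is open and closed in $(D_0\times(-1/2,1/2))\setminus\Sigma$. Suppose that $\Sigma$ is locally flat at $(0,u(x_*))$. Then all loops of $V_0$ close enough to this point contract in $V_0$. By (iii), choose an essential loop $\mu$ of $U\setminus\alpha$ very close to $x_*$. Its image in $\Sigma$, raised slightly, is such a loop of $V_0$. Projecting the contraction shows that $\varphi(\mu)$ contracts in $M$.

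The set $M\cap\partial K$ is homeomorphic to
$$
(S\setminus\alpha)\cap\{u<1/2\}=\bigl((K_0\setminus\{0\})\times\{0\}\bigr)\cup\bigl((\partial K_0\setminus\{0\})\times[0,1/2)\bigr).
$$
This is a contractible manifold, and hence an absolute retract. So $M\setminus\Int K$ retracts onto $M\cap\partial K$, and $M$ retracts onto $M\cap K$. Thus $\varphi(\mu)$ contracts in $M\cap K$. By the choice of $g$ we have $\varphi^{-1}(M\cap K)\subset U\setminus\alpha$, so $\mu$ contracts in $U\setminus\alpha$. This contradiction shows that $\Sigma$ is wild.
\end{proof}

\end{document}
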